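\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tth}{\tilde\theta}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Subsequential minimality of Tsirelson type spaces]
{A Characterization of Subsequential Minimality for Tsirelson Type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, in terms of the parameters
alone, for a partly modified mixed Tsirelson space
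$T[(\cS_n,\sigma_n,\theta_n)_{n=1}^\infty]$ to be subsequentially minimal.
Every space that violates the condition is strongly non-subsequentially
minimal. The known sufficient condition involving Bourgain's $\ell^1$-index is
shown to be equivalent to $\sup\theta_n^{1/n}=1$, and it is far from
necessary. We also prove that all of these spaces are saturated with
quasi-minimal subspaces.
\end{abstract}
\maketitle

Let $X=T[(\cS_n,\sigma_n,\theta_n)_{n=1}^\infty]$ be a partly modified mixed
Tsirelson space with unit vector basis $(e_k)$. The $n$-th operation in its
norm acts on successive sets if $\sigma_n=U$, and on disjoint sets if
$\sigma_n=M$. The space is \emph{subsequentially minimal} if each block
subspace contains a normalized block basis equivalent to a subsequence of
$(e_k)$. It is \emph{strongly non-subsequentially minimal} if each block
subspace has a further block subspace containing no such block basis. Our aim
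is to decide which spaces have these properties.

Put $\theta=\sup\theta_n^{1/n}$. Manoussakis \cite{M} showed that unmodified
spaces with $\theta=1$ are subsequentially minimal, and Leung and Tang
\cite{LT1} related the property to the Bourgain $\ell^1$-index $I(\cdot)$.
Kutzarova, Leung, Manoussakis and Tang \cite[Theorem 1]{KLMT} proved that a
partly modified space is subsequentially minimal provided that
$I(Y)>\omega^\omega$ for all block subspaces $Y$, as is the case when
$\theta=1$. They also found strongly non-subsequentially minimal spaces among
the unmodified ones. Later work established the weaker property of sequential
minimality of \cite{FR} for regular sequences with $(\theta_n/\theta^n)$
decreasing. This is due to Manoussakis and Pelczar \cite{MP} for unmodified
spaces, and to Kutzarova, Manoussakis and Pelczar-Barwacz \cite{KMP} for
completely modified ones.

We settle the problem for all $(\sigma_n)$ and $(\theta_n)$. For $n\ge0$ let
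\[
\tth_n=\max\{\theta_{n_1}\cdots\theta_{n_s}:n_1+\dots+n_s\ge n\},\qquad
\varphi_n=\tth_n/\theta^n,
\]
where $\tth_0=1$. For $n\in\mathbb Z$ let
\[
\alpha_n=\sup_{m\ge\max(n,0)}\varphi_m,\qquad
\beta_n=\sup_{\sigma_m=M}\frac{\theta_m}{\theta^m}\,\alpha_{n-m},
\]
where $\sup\emptyset=0$. Consider the conditions
\begin{enumerate}
\item[(A)] $Q=\sup_{n\ge0}\alpha_n/\varphi_n<\infty$;
\item[(B)] if $n_i\to\infty$ and $\alpha_{n_i-s}/\alpha_{n_i}\to1$ for every
$s\in\N$, then $\beta_{n_i}/\alpha_{n_i}\to1$.
\end{enumerate}
Theorem \ref{main} states that \emph{$X$ is subsequentially minimal if and only
if $\theta=1$, or $\theta_n=\theta^n$ for some $n$, or both \textup{(A)} and
\textup{(B)} hold. In every other case $X$ is strongly non-subsequentially
minimal.} For completely modified spaces the criterion is just (A). In
particular, all the modified spaces shown to be sequentially minimal in
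\cite{KMP} are subsequentially minimal. In general the positions of the
modified operations matter. For instance, if $\theta_n=2^{-n}/(n+1)$, then $X$
is subsequentially minimal exactly when the modified indices form an infinite
sequence $m_1<m_2<\cdots$ with $m_{j+1}/m_j\to1$.

Sufficiency is proved in \S2. In \S3 we show that the index hypothesis of
\cite{KLMT} holds for all block subspaces only if $\theta=1$. The subspaces
constructed there are used in \S4 to prove necessity. In \S5 we answer
affirmatively the closing question of \cite{KLMT}, which asks whether every
such space has a quasi-minimal subspace.

\section{Preliminaries}

We write $E<F$ if $\max E<\min F$ or one of the sets is empty, and $Ex$ for the
restriction of $x\in c_{00}$ to $E$. The \emph{range} of $x$ is the smallest
interval containing $\supp x$. The notation $Y\prec X$ means that $Y$ is a
block subspace of $X$.

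The Schreier family $\cS_0$ consists of the sets with at most one element, and
$\cS_{n+1}$ consists of the unions of sets $F_1<\dots<F_k$ in $\cS_n$ with
$k\le\min F_1$ \cite{AA}. A family of disjoint nonempty sets is
\emph{$\cS_n$-allowable} if its set of minima lies in $\cS_n$. It is
\emph{$\cS_n$-admissible} if the sets are also successive. These terms are
applied to vectors through their supports. The members of $\cS_{m+n}$ are the
unions of $\cS_m$-admissible families of sets in $\cS_n$. By
\cite[Lemma 1.2]{ADKM}, ``admissible'' may be replaced here by ``allowable''.
Thus, if every member of an $\cS_m$-allowable family is replaced by an
$\cS_n$-allowable family of its subsets, the result is
$\cS_{m+n}$-allowable.

\bigskip
\noindent\textbf{The spaces and their coefficients}

Let $(\theta_n)$ be a null sequence in $(0,1)$ and let $\sigma_n\in\{U,M\}$.
The space $X$ is the completion of $c_{00}$ in the norm determined by
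\[
\|x\|=\max\Big\{\|x\|_\infty,\ \sup_n\theta_n\sup\sum_i\|E_ix\|\Big\}.
\]
The inner supremum is over the \emph{$(\cS_n,\sigma_n)$-adapted} families,
that is, the $\cS_n$-admissible ones if $\sigma_n=U$ and the $\cS_n$-allowable
ones if $\sigma_n=M$. The basis is $1$-unconditional, and a normalized block
basis $(x_k)$ $1$-dominates every subsequence $(e_{n_k})$ with
$n_k\le\min\supp x_k$.

The space is \emph{partly modified} if $\sigma_{p_0}=M$ for some $p_0$, which
we then fix. The following convention lets us include the unmodified spaces as
well. For those we put $p_0=1$. A family of sets is called \emph{separated} if
it is disjoint, in the partly modified case, or successive, in the unmodified
case. Let $\kappa=\theta_{p_0}$.

Clearly $0<\varphi_n\le1$ and $\varphi_{m+n}\ge\varphi_m\varphi_n$, so
$\varphi_n^{1/n}\to1$ by Fekete's lemma. We have $\varphi_n=1$ for some
$n\ge1$ if and only if $\theta_n=\theta^n$ for some $n$. The sequences
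$(\alpha_n)$ and $(\beta_n)$ are nonincreasing, $\beta_n\le\alpha_n$, and
$\varphi_1\alpha_{n-1}\le\alpha_n$.

For $j\ge0$ let $\|x\|_{\cS_j}=\sup_{F\in\cS_j}\|Fx\|_{\ell^1}$ and
\[
N_j(x)=\sup\Big\{\sum\|E_ix\|:(E_i)\text{ is $\cS_j$-admissible}\Big\},\qquad
|x|_j=\theta^jN_j(x).
\]
Then
\begin{equation}\label{basic}
\|x\|_{\cS_j}\le N_j(x)\le N_{j+1}(x)\le\kappa^{-1}N_j(x),\qquad
\varphi_j|x|_j\le\|x\|.
\end{equation}
Moreover,
\begin{equation}\label{allow}
\sum\|E_ix\|\le\kappa^{-1}N_j(x)\quad
\text{if $(E_i)$ is separated and $\cS_j$-allowable.}
\end{equation}
Indeed, cut $\N$ into intervals beginning at the minima $m_1<m_2<\cdots$ of the
$E_i$. At most $l\le m_l$ of the sets meet the interval $I_l$ beginning at
$m_l$, so $\kappa\sum_i\|(E_i\cap I_l)x\|\le\|I_lx\|$.

\bigskip
\noindent\textbf{Fine trees}

We use norming trees in which an $\cS_n$ operation is spread over $n$ levels.
For each $n\ge1$ there is a \emph{$U$-move} of \emph{length} $n$ and
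\emph{weight} $\varphi_n$. If $\sigma_n=M$, there is also an \emph{$M$-move} of
length $n$ and weight $w_n=\theta_n/\theta^n\le\varphi_n$. If some moves have
total length at least $n$, the product of their weights is at most $\alpha_n$.
It is at most $\beta_n$ if one of them is an $M$-move.

A \emph{fine tree} is a finite rooted tree, with the root at the top, whose
nodes are nonempty finite subsets of $\N$, subject to the following rules. (A
set may occur at several levels.)
\begin{enumerate}
\item A nonterminal node $E$ is the disjoint union of its children, and has at
most $\min E$ of them.
\item Each node has a \emph{counter} $c(E)\ge0$, which is $0$ at the root. At
each nonterminal node with counter $0$ a move \emph{starts}. If its length is
$n$, the children have counter $n-1$. The children of a node with counter $c>0$
have counter $c-1$.
\item The move \emph{running} at a nonterminal node is the last one started at
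or above it. According to the type of this move, the node is a
\emph{$U$-node} or an \emph{$M$-node}. The children of a $U$-node are
successive.
\end{enumerate}
The depth of $E$ is denoted by $d(E)$, the root having depth $0$. The
\emph{tag} $t(E)$ is $\theta^{d(E)}$ times the product of the weights of the
moves started strictly above $E$. Disjoint nodes lying at most $n$ levels below
a given node form a separated $\cS_n$-allowable family. If all leaves of $\cT$
are singletons, we write $d(k)$ and $t(k)$ for the depth and tag of the leaf
$\{k\}$, and put $\cT x=\sum t(k)|x(k)|$.

A fine tree is \emph{complete} if its leaves are singletons with counter $0$.
By the definition of the norm and (\ref{basic}), $\|x\|=\max\cT x$ over the
complete trees. Applying (\ref{allow}) to the nodes $c(E)$ levels below a node
$E$ of a complete tree gives
\begin{equation}\label{node}
\cT(Ex)\le\kappa^{-1}t(E)|Ex|_{c(E)}.
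\end{equation}

A fine tree is \emph{short} if $d(F)+c(F)\le\min E$ whenever $F$ is a child of
$E$. In a short tree, a move started at $E$ has length at most $\min E$. Also,
there are at most $q^2$ nonterminal nodes with minimum $\le q$, and together
they have at most $q^3$ children.

Suppose $\theta<1$, and put $C_0=(1-\theta)^{-1}$. Deleting from a complete
tree all integers $k$ with $d(k)>k$ leaves a short tree, and the deleted tags
sum to at most $C_0-1$. Hence for each nonzero $x\in c_{00}$ there is a short
complete tree $\cT$, with root contained in $\supp x$, such that
\begin{equation}\label{trim}
\|x\|\le\cT x+(C_0-1)\|x\|_\infty.
\end{equation}
An auxiliary norm is obtained by allowing leaves in the middle of a move:
\[
\nn{x}=\sup\{\cT x:\cT\text{ is a short fine tree whose leaves are singletons}\}.
\]
For $\theta<1$, subsequential minimality will turn out to depend on how
$\nn{\cdot}$ compares with $\|\cdot\|$ on subsequences of the basis.

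\bigskip
\noindent\textbf{Repeated averages}

A \emph{repeated average} \cite{AMT} of order $0$ is a vector $e_k$. One of
order $j\ge1$ is a vector $\xi=m^{-1}\sum_{i=1}^m\xi_i$, where the $\xi_i$ are
successive repeated averages of order $j-1$ and $m=\min\supp\xi$. Then
$\supp\xi\in\cS_j$ and
\begin{equation}\label{ra}
\|\xi\|_{\cS_{j-1}}\le(2^j-1)/m.
\end{equation}
This is clear for $j=1$. For $j\ge2$, the numbers $m_i=\min\supp\xi_i$ satisfy
$m_{i+1}\ge2m_i$. A set in $\cS_{j-1}$ beginning in $\supp\xi_i$, $i<m$, is a
union of fewer than $m_{i+1}$ sets in $\cS_{j-2}$. By induction its mass is at
most $(1+2(2^{j-1}-1))/m$, and (\ref{ra}) follows. Separating the leaves of
depth less than $j$ from the others, we obtain
\begin{equation}\label{ra2}
\|\xi\|\le\tth_j+2^j/m,\qquad\nn{\xi}\le\theta^j+2^j/m.
\end{equation}

\section{The criterion and its sufficiency}

\begin{thm}\label{main}
For $X=T[(\cS_n,\sigma_n,\theta_n)_{n=1}^\infty]$ the following are equivalent.
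\begin{enumerate}
\item[(i)] $X$ is subsequentially minimal.
\item[(ii)] $X$ is not strongly non-subsequentially minimal.
\item[(iii)] $\theta=1$, or $\theta_n=\theta^n$ for some $n$, or both
\textup{(A)} and \textup{(B)} hold.
\end{enumerate}
\end{thm}

The implication (i)$\Rightarrow$(ii) is trivial. We prove
(iii)$\Rightarrow$(i) in this section and (ii)$\Rightarrow$(iii) in \S4. First
we record some special cases.

\begin{cor}
\textup{(a)} If $\sigma_n=M$ for all $n$, then $X$ is subsequentially minimal
if and only if $\sup_{m,n}\tth_{m+n}/(\theta^m\tth_n)<\infty$.

\textup{(b)} If $\sigma_n=M$ for only finitely many $n$, then $X$ is
subsequentially minimal if and only if $\sup\theta_n^{1/n}$ equals $1$ or is
attained.
\end{cor}

\begin{proof}
(a) The stated condition is (A). Here $\beta_n=\alpha_n$ for $n\ge1$, so (B)
holds. If $\theta=1$, then $\alpha_n=\varphi_n$. If $\theta_p=\theta^p$, then
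$\varphi_n\ge\theta^p$ for all $n$. So (A) holds in these two cases also.

(b) Since $\alpha_n^{1/n}\to1$, we have $\liminf_n\alpha_{n-s}/\alpha_n=1$ for
each $s$. By monotonicity, some sequence $(n_i)$ satisfies the hypothesis in
(B). Along it, $\beta_{n_i}/\alpha_{n_i}\to\sup_{\sigma_m=M}w_m$. This limit is
less than $1$ if $\sup\theta_n^{1/n}$ is not attained.
\end{proof}

\begin{example}\label{ex}
\textup{(a)} If $\theta_n=2^{-n-1}$, then $X$ is subsequentially minimal if and
only if $\sigma_n=M$ for infinitely many $n$.

\textup{(b)} If $\theta_n=2^{-n}/(n+1)$, then $X$ is subsequentially minimal if
and only if $\{n:\sigma_n=M\}$ is an infinite set $\{m_1<m_2<\cdots\}$ with
$m_{j+1}/m_j\to1$.

\textup{(c)} If $\theta_n=2^{-n-1}$ when $n$ is a power of $2$ and
$\theta_n=4^{-n}$ otherwise, then $X$ is strongly non-subsequentially minimal
for every choice of $(\sigma_n)$.
\end{example}

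\begin{proof}
In each case $\theta=1/2$ and the supremum is not attained. In (a),
$\alpha_n=\varphi_n=1/2$ for $n\ge1$. We have $\beta_n=1/2$ if $\sigma_m=M$ for
some $m\ge n$, and $\beta_n\le1/4$ otherwise. In (b),
$\alpha_n=\varphi_n=1/(n+1)$. The ratio $w_m\alpha_{n-m}/\alpha_n$ equals
$(n+1)/(m+1)$ if $m\ge n$, and is at most $(n+1)/(2n)$ if $m<n$. In (c),
$\alpha_n\ge1/2$. If $\varphi_n\ge2^{-j}$, then $n$ is within $j$ of a sum of
at most $j$ powers of $2$. Such $n$ have density zero, so $\inf\varphi_n=0$ and
(A) fails.
\end{proof}

If $\theta=1$, then $X$ is subsequentially minimal by \cite[Corollary 2]{KLMT}
and, in the unmodified case, by \cite{M}. \emph{From now on $\theta<1$, unless
stated otherwise.} The proof of sufficiency has two parts. Using (A), we find
in each block subspace a sequence dominated by a subsequence of the basis in
the norm $\nn{\cdot}$. Then we use (A) and (B) to dominate that norm by the
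original one. We begin with two lemmas that hold for all parameters.

\begin{lem}\label{delay}
For every fine tree, every $r\ge0$ and every $x\in c_{00}$,
\[
\sum_{G\text{ a leaf}}t(G)|Gx|_{c(G)+r}\le3|x|_r.
\]
\end{lem}

\begin{proof}
Let $\|x\|'=\max\sum_{a=1}^3\|G^ax\|$, over disjoint sets $G^1,G^2,G^3$. Define
$N_r'$ as $N_r$, with $\|\cdot\|'$ in place of $\|\cdot\|$. Then
$N_r\le N_r'\le3N_r$. We claim that
\begin{equation}\label{super}
\theta_n\sum_iN_r'(E_ix)\le N_r'(x)\quad
\text{if $(E_i)$ is $(\cS_n,\sigma_n)$-adapted.}
\end{equation}
The sum on the left equals $\sum_F\sum_a\|G_F^ax\|$, where $F$ runs over an
$\cS_{n+r}$-allowable family and $G_F^1,G_F^2,G_F^3$ are disjoint subsets of
$F$. Divide the minima of the sets $F$ into successive members of $\cS_n$ whose
first elements $m_1<m_2<\cdots$ form a set in $\cS_r$. Let
$I_b=[m_b,m_{b+1})$, the last interval extending past all the sets. It is
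enough to show that
$\theta_n\sum_{F,a}\|(G_F^a\cap I_b)x\|\le\|I_bx\|'$ for each $b$. This holds
if the nonempty sets $G_F^a\cap I_b$ can be divided into three
$(\cS_n,\sigma_n)$-adapted families.

If $\sigma_n=U$, the sets $F$ are successive, and we divide according to $a$.
Let $\sigma_n=M$. Fewer than $m_b$ of the sets $F$ begin before $I_b$, and
those beginning in $I_b$ form at most $m_b$ families that are
$\cS_{n-1}$-allowable. So the sets $G_F^a\cap I_b$ form at most $6m_b$ such
families. Order these by their least integers, and group the first $m_b$, the
next $2m_b$, and the rest. The three groups lie in $[m_b,\infty)$,
$[2m_b,\infty)$ and $[4m_b,\infty)$, so each is $\cS_n$-allowable. This proves
(\ref{super}).

By iteration, (\ref{super}) also holds with $\tth_n$ for $\cS_n$-admissible
families. For each leaf $G$ there is an $\cS_{c(G)}$-admissible family of
subsets $F$ of $G$ with $N_{c(G)+r}(Gx)\le\sum_FN_r'(Fx)$. Inserting these
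families finishes all the moves. Now apply (\ref{super}) to one move at a time,
from the bottom of the tree upwards.
\end{proof}

The next lemma elaborates the substitution of nodes in
\cite[Proposition 9]{KLMT}. For a block sequence $(x_k)$ we write
$q_k=\max\supp x_k$ and $q_0=1$.

\begin{lem}\label{skel}
Let $(x_k)$ be a block sequence with $\|x_k\|\le1$, and let $(a_k)\in c_{00}$
be nonnegative. There are a short fine tree and, for each $k$, a separated
family $\cE_k$ of at most $q_{k-1}^3$ of its nodes, each with counter at most
$q_{k-1}$, with the following properties.
\begin{enumerate}
\item[(a)] $\displaystyle\Big\|\sum a_kx_k\Big\|\le C_0\max a_k+
\kappa^{-1}\sum_ka_k\sum_{E\in\cE_k}t(E)|Ex_k|_{c(E)}$.
\item[(b)] Let $Z_1<Z_2<\cdots$ be nonempty finite sets with
$\min Z_k\ge2q_{k-1}$ for $k\ge2$. For each $k$ let $(G_E)_{E\in\cE_k}$ be
disjoint subsets of $Z_k$ such that $G_E<G_{E'}$ whenever $E<E'$. Then the
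nonempty sets $G_E$ are the leaves of a short fine tree in which $G_E$ has tag
$t(E)$ and counter $c(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\cT$ from (\ref{trim}) for $x=\sum a_kx_k$. Let $\cE_k$ consist of the
nodes with minimum in $\supp x_k$ that have a parent with minimum at most
$q_{k-1}$, and put $\cE_1=\emptyset$. The members of $\cE_k$ are incomparable,
and shortness bounds their number and their counters. Suppose that the root
begins in $\supp x_{k_0}$. The vector $x_{k_0}$ contributes at most $a_{k_0}$
to $\cT x$. For $k>k_0$, each leaf in $\supp x_k$ lies at or below a member of
$\cE_k$. Thus (a) follows from (\ref{node}).

For (b), let $P^\circ$ be the union of the sets $G_E$ with $E$ strictly below
the node $P$. Give $P^\circ$ the children $F^\circ$ and, when defined, $G_F$,
where $F$ runs over the children of $P$. Discard empty sets, and retain the
counters and moves. If $P^\circ$ meets $Z_k$, then $\min P\le q_{k-1}$. Hence
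$\min P^\circ\ge2\min P$, while $P^\circ$ has at most $2\min P$ children. If
$F\in\cE_k$ and $E\in\cE_l$ is strictly below $F$, then $l>k$. So
$G_F<F^\circ$. Finally, $E<E'$ implies $G_E<G_{E'}$ also when the two nodes
belong to different families $\cE_k$. Therefore the children of a $U$-node
remain successive.
\end{proof}

The following notion replaces property $(*)$ of \cite{KLMT}.

\medskip
\noindent\textbf{Definition}.\ A vector $x$ is \emph{$(n,C)$-flat} if
$\min\supp x\ge n$ and $\sum_i|E_ix|_{c_i}\le C$ for every separated family
$(E_i)$ of at most $n$ sets and all integers $0\le c_i\le n$.

\begin{cor}\label{compare}
Let $(x_k)$ be a normalized block sequence and let $n_1<n_2<\cdots$.
\begin{enumerate}
\item[(a)] If each $x_k$ is $(q_{k-1}^3,C)$-flat and $n_k\ge2q_{k-1}$, then
$\|\sum a_kx_k\|\le(C_0+C/\kappa)\,\nn{\sum a_ke_{n_k}}$.
\item[(b)] If $n_k\le\min\supp x_k$ and $|x_k|_c\ge\delta$ for $c\le n_k$, then
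$\delta\,\nn{\sum a_ke_{n_k}}\le3\|\sum a_kx_k\|$.
\item[(c)] \textup{(Cf.\ \cite[Proposition 14]{KLMT}.)} If $n_k\le m_k$ and
$2m_k\le n_{k+1}$, then $(e_{n_k})$ and $(e_{m_k})$ are equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), use Lemma \ref{skel} with $G_E=\{n_k\}$ for one $E\in\cE_k$ of largest
tag, and $G_E=\emptyset$ for the others. For (b), take a short tree with leaves
among the $\{n_k\}$, replace $n_k$ by $\supp x_k$ in every node, and apply
Lemma \ref{delay} with $r=0$. For (c), use Lemma \ref{skel} with $x_k=e_{m_k}$
and $G_E=\{n_k\}$ for the member of $\cE_k$ containing $m_k$, and then Lemma
\ref{delay}.
\end{proof}

Flat vectors are found by iterated averaging, as in \cite{AO} and
\cite[Lemma 1.11]{ADKM}. A \emph{tower} in $Y\prec X$ consists of block
sequences $(y_k^l)_k$, $l\ge0$, in $Y$. The sequence $(y_k^0)$ is normalized,
and $y_k^{l+1}$ is the average of $\min\supp y_k^{l+1}$ terms of $(y_i^l)_i$.
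We pass to a subsequence at each level before forming the next, so that
$\mu_l=\lim_k\|y_k^l\|$ exists. We have
\begin{equation}\label{tower}
y_k^{l+j}=\sum_i\xi(\min\supp y_i^l)\,y_i^l
\end{equation}
for a repeated average $\xi$ of order $j$. In particular,
$\tth_l\le\mu_l$. Also $\mu_{l+1}\le\mu_l\le1$.

\begin{lem}\label{towerlem}
If $0\le j<l$, then $\limsup_kN_j(y_k^l)\le\mu_{l-j-1}$ and
$\lim_k\|y_k^l\|_{\cS_j}=0$.
\end{lem}

\begin{proof}
Write $y_k^l$ as in (\ref{tower}) in terms of $y_i=y_i^{l-j-1}$, with $\xi$ of
order $j+1$. Given $F\in\cS_j$, let $J$ be the set of $i$ for which $F$ meets
the range of $y_i$. After removal of its first element,
$\{\min\supp y_i:i\in J\}$ lies in $\cS_j$. By (\ref{ra}) and (\ref{basic}),
the part of $y_k^l$ indexed by $J$ has $N_j$-norm at most
$2^{j+2}\kappa^{-j}/\min\supp y_k^l$. This gives the second assertion. If $F$
is the set of minima of an admissible family, then each $y_i$ with $i\notin J$
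meets at most one member of the family. This gives the first.
\end{proof}

\begin{lem}\label{flat}
If \textup{(A)} holds, there is a constant $C$ such that every $Y\prec X$
contains a normalized $(n,C)$-flat vector for every $n$.
\end{lem}

\begin{proof}
We cut norming trees at a fixed level, as in \cite[Lemma 31]{KLMT} and
\cite{KMP}. Let $\min\supp x\ge n$, $c\le n$ and $E\subseteq\supp x$. There are
complete trees $\cT_b$, whose roots form an $\cS_c$-admissible family of
subsets of $E$, with $|Ex|_c=\theta^c\sum_b\cT_bx$. The leaves of depth less
than $n-c$ contribute at most $\|x\|_{\cS_n}$. The nodes $F$ of depth $n-c$
form a separated $\cS_n$-allowable family, and
$t(F)\le\theta^{n-c}\alpha_{c(F)}\le Q\theta^{n-c}\varphi_{c(F)}$. By
(\ref{node}) and (\ref{basic}),
\[
|Ex|_c\le\|x\|_{\cS_n}+Q\kappa^{-1}\theta^n\sum_F\|Fx\|.
\]
Sum this over at most $n$ separated sets $E_i$. All the sets $F$ together are
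separated and $\cS_{n+1}$-allowable. By (\ref{allow}) and (\ref{basic}),
\[
\sum_i|E_ix|_{c_i}\le n\|x\|_{\cS_n}+Q\kappa^{-3}|x|_n.
\]
Take a tower in $Y$. Since $\mu_l\ge\theta^l\varphi_l$ and
$\varphi_l^{1/l}\to1$, there is $l>n$ with $\theta^{n+1}\mu_{l-n-1}<2\mu_l$. By
Lemma \ref{towerlem}, for large $k$ the vector $y_k^l/\|y_k^l\|$ is
$(n,1+2Q\theta^{-1}\kappa^{-3})$-flat.
\end{proof}

\begin{prop}\label{dom}
Suppose that $\varphi_p=1$ for some $p\ge1$, or that \textup{(A)} and
\textup{(B)} hold. Then there are $\delta>0$ and a strictly increasing
$g:\N\to\N$ such that $\delta\,\nn{\sum a_ke_k}\le\|\sum a_ke_{g(k)}\|$ for all
$(a_k)\in c_{00}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, \textup{(iii)}$\Rightarrow$\textup{(i)}]
Condition (A) holds in both remaining cases. Given $Y\prec X$, use Lemma
\ref{flat} to choose inductively a normalized block sequence $(x_k)$ in $Y$.
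We require that $x_k$ be $(q_{k-1}^3,C)$-flat and that
$\min\supp x_k\ge g(n_k)$, where $n_k=2q_{k-1}$. By Corollary \ref{compare}(a)
and Proposition \ref{dom},
\[
\Big\|\sum a_ke_{g(n_k)}\Big\|\le\Big\|\sum a_kx_k\Big\|
\le\delta^{-1}(C_0+C/\kappa)\Big\|\sum a_ke_{g(n_k)}\Big\|.\qedhere
\]
\end{proof}

It remains to prove Proposition \ref{dom}. The idea is that an $M$-move can set
aside, at no cost, the leaves that are about to be reached. These can then be
sorted by depth at a cost that each leaf pays only once. Condition (B) allows
us to make $M$-moves frequent enough for this purpose.

Fix a short tree $\cT$ with root $R$ and singleton leaves. All vectors below
are nonnegative and supported in $R$. Let $g$ be strictly increasing with
$g(m)\ge16m^6$, and let $De_k=e_{g(k)}$. For $j\in\mathbb Z$, let $K_j$ be the
set of minima of the nodes of depth at most $\max(j,0)$. Let $\cI_j$ be the
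partition of $[\min R,\max R]$ into intervals whose left endpoints are the
points of $K_j$. Define
\[
\nu_j(x)=\theta^j\sum_{I\in\cI_j}\|D(Ix)\|.
\]
This passage from disjoint sets to intervals is in the spirit of Casazza and
Odell \cite{CO}.

\begin{lem}\label{grid}
\begin{enumerate}
\item[(a)] $\nu_j(x)\ge\varphi_n\sum_i\nu_{j+n}(F_ix)$ if $n\ge0$ and the $F_i$
are successive nodes of depth at most $j+n$.
\item[(b)] $\nu_j(x)\ge w_n\sum_i\nu_{j+n}(G_ix)$ if $\sigma_n=M$ and the $G_i$
are disjoint sets, each assigned to a node of depth at most $j+n$ containing
it, with at most four sets assigned to any node.
\item[(c)] $\nu_j(x)\ge\kappa\sum_i\nu_j(G_ix)$ for a separated family of at
most $g(\min\supp x)$ sets.
\item[(d)] $\nu_j(x)\ge\theta^j\sum_{d(k)\le j}x(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I\in\cI_j$ and $m=\min I$. A node of depth at most $j$ that meets $I$ has
minimum at most $m$. So at most $m^3+1\le2m^3$ nodes of depth at most $j+1$
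meet $I$, and $I$ contains at most $2m^3$ members of $\cI_{j+1}$. Induction on
$n\ge1$ gives the following.
\begin{enumerate}
\item[$(\star)$] Suppose that a family of disjoint nonempty subsets of $I$ has
each member inside some $I'\in\cI_{j+n-1}$, with at most $g(\min I')$ members
in $I'$. Then its image under $g$ is $\cS_n$-allowable.
\end{enumerate}
Applying $(\star)$ to the intervals of $\cI_{j+n}$ gives
$\nu_j\ge\varphi_n\nu_{j+n}$. Each of these intervals meets at most one $F_i$,
so (a) follows. For (b), apply $(\star)$ to the sets $G_i\cap I''$ with
$I''\in\cI_{j+n}$. At most $4(2(\min I')^3)^2$ of them lie in $I'$. Parts (c)
and (d) are immediate.
\end{proof}

A \emph{stop} of $\cT$ is a leaf or a node with counter $0$. If a move of
length $n$ starts at $E$, the nearest stops strictly below $E$ are its
\emph{next stops}. They partition $E$, they have depth at most $d(E)+n$, and
they are successive if the move is a $U$-move.

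A \emph{plan} is a finite rooted tree of nonempty sets with root $R$, in which
every nonterminal node carries a move and is the disjoint union of its
children. Here we also allow a $U$-move of length $0$ and weight $1$. For a
node $P$, let $W(P)$ be the product of the weights of the moves strictly above
$P$, and let $o(P)$ be their total length minus $p_0$. We require that each
$P$ other than the root be assigned to a stop $E\supseteq P$ with
$d(E)\le o(P)$. The children of a node carrying a $U$-move must be assigned to
distinct, successive stops. Among the children of a node carrying an $M$-move,
at most two may be assigned to the same stop.

\begin{lem}\label{plan}
Assume \textup{(B)}, and that $\varphi_n<1$ for all $n\ge1$. Then $g$ can be
chosen, independently of $\cT$, so that there is a plan with the following
properties.
\begin{enumerate}
\item[(a)] The root carries the $M$-move of length $p_0$.
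\item[(b)] The terminal nodes are the singletons $\{k\}$, $k\in R$. They
satisfy $o(\{k\})\ge d(k)$ and
$\theta^{d(k)}W(\{k\})\ge\frac12w_{p_0}t(k)$.
\item[(c)] The move at a node $P$ has length at most $g(\min P)$, and no branch
starting at $P$ begins with $g(\min P)$ consecutive $U$-moves.
\end{enumerate}
\end{lem}

\begin{proof}
We have seen that some sequence satisfies the hypothesis in (B). So
$\beta_n>0$ and $X$ is partly modified. Call $n\ge1$, and also the $U$-move of
length $n$, \emph{$i$-bad} if $\beta_n\le(1-2^{-i-1})\varphi_n$. There is
$s_i\in\N$ such that
\begin{equation}\label{gain}
\alpha_{n-s_i}>(1+1/s_i)\varphi_n\quad\text{for all $i$-bad $n$.}
\end{equation}
Otherwise, for each $s$ there is an $i$-bad $n_s$ with
$\alpha_{n_s-s}\le(1+1/s)\varphi_{n_s}$. A value $n$ occurring infinitely often
would satisfy $\varphi_n=1$. Thus $n_s\to\infty$, and this sequence violates
(B). Since $\varphi_n^{1/n}\to1$, we can also choose $J_i\in\N$ with
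\begin{equation}\label{invest}
w_{p_0}\varphi_{s_iJ_i}(1+1/s_i)^{J_i}\ge1.
\end{equation}
An element $k$ of a stop $E$ is \emph{$i$-bad at $E$} if at least $J_i$ moves
start on the branch from $E$ to $\{k\}$, and the first $J_i$ of them are
$i$-bad $U$-moves. To \emph{$i$-split} a subset of $E$ is to divide it into its
elements that are $i$-bad at $E$ and the others. Empty sets are always
discarded.

Give the root the move in (a). Its children are obtained by $1$-splitting $R$,
and are assigned to the root of $\cT$. We continue in rounds. Round $i$ begins
at a node $P$, assigned to a stop $E$, such that either all or none of the
elements of $P$ are $i$-bad at $E$. To \emph{advance} from a node $P$ assigned
to $E$ is to give it the children $P\cap F$, assigned to $F$, where $F$ runs
over the next stops of $E$.

\emph{Case 1: no element is $i$-bad.} As long as the current stop carries an
$i$-bad $U$-move, copy that move and advance. On each branch this happens fewer
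than $J_i$ times. There are then three possibilities.
\begin{itemize}
\item The current stop is a leaf. Then the node of the plan is terminal.
\item It carries an $M$-move. Copy that move and advance.
\item It carries a $U$-move whose length $n$ is not $i$-bad. Choose $m$ with
$\sigma_m=M$ and $n'\ge\max(n-m,0)$ such that
$w_m\varphi_{n'}>(1-2^{-i-1})\varphi_n$. Make a $U$-move of length $n'$ with a
single child, assigned to the same stop. Then make the $M$-move of length $m$
and advance.
\end{itemize}

\emph{Case 2: all elements are $i$-bad.} Make a $U$-move of length $s_iJ_i$
with a single child, assigned to $E$. Then advance $J_i$ times. Each time, use
(\ref{gain}) to replace the $i$-bad move of length $n$ by a $U$-move of length
$n'\ge n-s_i$ with $\varphi_{n'}>(1+1/s_i)\varphi_n$. The initial move
compensates for these shortenings, so the requirement $d\le o$ is preserved.
Finally, make the $M$-move of length $p_0$, without changing the set or the
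stop.

In both cases, $(i+1)$-split the children of the concluding $M$-move, and begin
round $i+1$ at each of the resulting nodes.

Each completed round passes at least one move of $\cT$, so the construction
ends. In Case 1 the product of the new weights is at least $1-2^{-i-1}$ times
the product of the old ones. In Case 2 there is no loss, by (\ref{invest}).
This proves (b).

Suppose that $P$ occurs in round $i$ and is assigned to $E$. Then
$i\le d(E)+1\le\min P+1$, and the move at $E$, if any, has length
$n\le\min P$. The replacement moves can be chosen to depend only on $i$ and
$n$. Round $i$ has at most $J_i+1$ consecutive $U$-moves. Hence (c) holds for
a sufficiently large function $g$ depending only on $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dom}]
First let $\varphi_p=1$. Cut each interval of $\cI_{j+p}$ after its first point
and apply $(\star)$. This gives
\[
\nu_j(x)\ge\theta^{j+p}\sum_{k\in K_{j+p}}x(k)
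+\nu_{j+p}\big((R\setminus K_{j+p})x\big).
\]
Iterating from $j=0$, and using $k\in K_{d(k)}$, we get
$\|Dx\|\ge\theta^p\sum\theta^{d(k)}x(k)\ge\theta^p\cT x$.

Otherwise take the plan of Lemma \ref{plan}. For $k\in R$, let $B(k)$ be the
last node on its branch with $o(B(k))\le d(k)$. It is not the root, since the
children of the root have $o=0$. Let $\mathcal A$ be the set of nodes whose
parent carries an $M$-move, and let $A(k)$ be the last member of $\mathcal A$
at or above $B(k)$. Put $A^*=\{k:A(k)=A\}$ and $B^\#=\{k:B(k)=B\}$.

Descend the plan, applying Lemma \ref{grid}(a) at $U$-moves and (b) at
$M$-moves. On reaching $A\in\mathcal A$, set $A^*$ aside and continue with the
elements of $A$ that have not been set aside. This at most doubles the number
of sets at an $M$-move, as (b) permits. Every $k$ is eventually set aside, so
\[
\theta^{-p_0}\|Dx\|=\nu_{-p_0}(x)\ge\sum_{A\in\mathcal A}W(A)\nu_{o(A)}(A^*x).
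\]

Fix $A$, and divide $A^*$ into classes according to the number of moves between
$A$ and $B(k)$. These are all $U$-moves, so there are at most $g(\min A)$
classes. Within a class, the nodes $B(k)$ lie on one level of the plan. Lemma
\ref{grid}(c), followed by repeated use of (a), yields
\[
W(A)\nu_{o(A)}(A^*x)\ge\kappa\sum_{B^\#\subseteq A^*}W(B)\nu_{o(B)}(B^\#x).
\]

Suppose that $B$ carries a move of length $n$ and weight $w$. For $k\in B^\#$
we have $0\le d(k)-o(B)<n$. Hence $\varphi_{d(k)-o(B)}\ge w/Q$ by (A). Also
$W(B)w\ge W(\{k\})$. Divide $B^\#$ into at most $n\le g(\min B)$ classes
according to $d(k)$. Parts (c), (a) and (d) of Lemma \ref{grid} give
\[
W(B)\nu_{o(B)}(B^\#x)\ge\frac{\kappa}{Q}
\sum_{k\in B^\#}\theta^{d(k)}W(\{k\})x(k).
\]
If $B=B(k)$ is terminal, then $o(B)=d(k)$ and the same inequality follows from
(d). The three estimates and Lemma \ref{plan}(b) show that
$\|Dx\|\ge\kappa^3(2Q)^{-1}\cT x$.
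\end{proof}

\section{Subspaces of small Bourgain $\ell^1$-index}

Recall that $\theta<1$. The following result needs no further assumption on
the parameters.

\begin{thm}\label{lower}
There is a constant $C$ such that every $Y\prec X$ contains a block sequence
$(x_k)$ with
\[
\|z\|\le C|z|_r\quad\text{for all $r\in\N$ and all }
z\in\operatorname{span}(x_k)_{k\ge r}.
\]
\end{thm}

\begin{cor}
Let $X$ be a partly modified mixed Tsirelson space, with $\theta\le1$. Then
$I(Y)>\omega^\omega$ for all $Y\prec X$ if and only if $\theta=1$.
\end{cor}

\begin{proof}
The ``if'' part is shown in the proof of \cite[Corollary 2]{KLMT}. By
\cite[Lemma 4]{KLMT}, if $I([(x_k)])>\omega^\omega$, then there are normalized
$z_r\in\operatorname{span}(x_k)_{k\ge r}$ with $\sup_rN_r(z_r)<\infty$. For
$\theta<1$, the sequence of Theorem \ref{lower} has
$N_r(z_r)\ge C^{-1}\theta^{-r}\to\infty$.
\end{proof}

The completely modified spaces in Example \ref{ex}(a) and (b) even satisfy
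$I(X)=\omega^\omega$, by \cite[Corollary 24]{KLMT}. They are subsequentially
minimal although none of their subspaces has index greater than
$\omega^\omega$.

To prove Theorem \ref{lower}, we construct vectors on which raising all the
counters by $r$ loses at most a constant factor. A \emph{pattern of size $n$}
is a list $\pi=(t_i,c_i)$ of at most $n$ pairs, with $t_i\in[0,1]$ and
$c_i\in\{0,\dots,n\}$. Write $\pi+r=(t_i,c_i+r)$, and define
\[
\Phi_\pi(x)=\max\sum_it_i|E_ix|_{c_i},
\]
the maximum being over disjoint, possibly empty, sets. If $\max t_i=1$, then
\begin{equation}\label{pat1}
\theta^n\|x\|\le\Phi_\pi(x)\le n\kappa^{-n}\|x\|.
\end{equation}
If $(y_l)$ is $\cS_1$-admissible, then by (\ref{basic})
\begin{equation}\label{pat2}
\Big|\sum y_l\Big|_{c+1}\ge\theta\sum|y_l|_c,\qquad
\Big|\sum y_l\Big|_c\ge\kappa\sum|y_l|_c.
\end{equation}
The same inequalities follow for $\Phi_{\pi+1}$ and $\Phi_\pi$. For
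$\|x\|\le1$, the functions $\pi\mapsto\Phi_\pi(x)$ are uniformly Lipschitz on
the compact set of patterns of size $n$. So in forming a tower we may, and from
now on do, require that $\Phi_\pi^l=\lim_k\Phi_\pi(y_k^l)$ exist, uniformly on
patterns of each size. Then $\Phi_{\pi+r}^{l+r}\ge\theta^r\Phi_\pi^l$.

The next lemma is related to the computation of asymptotic constants of
unmodified spaces by Androulakis and Odell \cite{AO}.

\begin{lem}\label{rate}
For every $\rho>\theta$, every $Y\prec X$ contains a tower with
$\inf_l\rho^{-l}\mu_l=0$.
\end{lem}

\begin{proof}
Take any tower in $Y$, and suppose that it does not have this property. Fix
$\theta<\rho_1<\rho$. Then $\rho_1^{-l}\mu_l\to\infty$. So for arbitrarily
large $l$ we have $\mu_{l-j}\le\rho_1^{-j}\mu_l$ for all $j\le l$. By Lemma
\ref{towerlem}, for each $n$ there is a normalized $z\in Y$ with
$\min\supp z\ge n$ and $N_j(z)\le2\rho_1^{-j-1}$ for $j\le n$.

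For at most $n$ separated sets, (\ref{allow}) and (\ref{basic}) give
$\sum_iN_j(E_iz)\le\kappa^{-2}N_j(z)$. Grouping sets by the value of $c_i$, we
see that $z$ is $(n,C)$-flat with
$C=2\kappa^{-2}\sum_{j\ge0}\theta^j\rho_1^{-j-1}$. Choose a block sequence
$(z_k)$ of such vectors to which Corollary \ref{compare}(a) applies with
$n_k=\min\supp z_k$. By (\ref{tower}) and (\ref{ra2}), a tower built on $(z_k)$
satisfies $\mu_l\le(C_0+C/\kappa)\theta^l$.
\end{proof}

\begin{lem}\label{shift}
Given $n$ and $Y\prec X$, there is a normalized $y\in Y\cap c_{00}$ such that
$\Phi_\pi(y)\le16\kappa^{-1}\Phi_{\pi+r}(y)$ for all patterns $\pi$ of size $n$
and all $0\le r\le n$.
\end{lem}

\begin{proof}
We may assume that $\max t_i=1$. Take $\rho>\theta$ with
$(\rho/\theta)^n\le2$, and a tower from Lemma \ref{rate}. As $(\mu_l)$ is
nonincreasing, there is $L$ with
$n\kappa^{-n}\sum_{l=L+1}^{L+n}\rho^{-l}\mu_l\le\theta^n$. By (\ref{pat1}),
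\[
\sum_{l=L+1}^{L+n}\rho^{-l}\Phi_\pi^l\le\Phi_\pi^0\le
S_\pi:=\sum_{l=0}^L\rho^{-l}\Phi_\pi^l.
\]
Choose an $\cS_1$-admissible sequence $y^0<\dots<y^{L+n}$, with $y^l$ from
level $l$, such that $\Phi_{\pi+r}(y^l)$ is within a factor $2$ of
$\Phi_{\pi+r}^l$ for all $\pi$ and $r$ under consideration. Let
$y=\sum\rho^{-l}y^l$. Then $\Phi_\pi(y)\le4S_\pi$, whereas by (\ref{pat2})
\[
\Phi_{\pi+r}(y)\ge\frac\kappa2\sum_{l=0}^L\rho^{-l-r}\Phi_{\pi+r}^{l+r}
\ge\frac\kappa2\Big(\frac\theta\rho\Big)^rS_\pi\ge\frac\kappa4S_\pi.
\]
Now normalize $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Having chosen $x_1,\dots,x_{k-1}$, let $n=\max(k,q_{k-1}^3)$ and fix
$m\ge2^{k+1}n^2\kappa^{-n}$. Let $x_k=m^{-1}\sum_{l=1}^my_l$, where
$y_1<\dots<y_m$ are vectors given by Lemma \ref{shift}, supported after
$\max(m,2q_{k-1})$. Then $\|x_k\|\le1$. The pattern consisting of the pair
$(1,0)$, together with (\ref{pat2}), shows that $|x_k|_r\ge\kappa^2/16$ for
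$r\le k$.

Let $z=\sum_{k\ge r}a_kx_k$ with $a_k\ge0$, and apply Lemma \ref{skel}. Fix
$k\ge r$. Discard the at most $2n$ vectors $y_l$ whose range contains the
minimum or maximum of a member of $\cE_k$. They contribute at most
$2n^2\kappa^{-n}/m\le2^{-k}$ to $\sum_{E\in\cE_k}t(E)|Ex_k|_{c(E)}$.

For each remaining $y_l$, apply Lemma \ref{shift} to the pattern formed by the
pairs $(t(E),c(E))$ with $E$ meeting $\supp y_l$. We obtain disjoint sets
$G_{E,l}\subseteq\supp y_l\subseteq[\min E,\max E]$ with
\[
\sum_Et(E)|Ey_l|_{c(E)}\le16\kappa^{-1}\sum_Et(E)|G_{E,l}y_l|_{c(E)+r}.
\]
Let $G_E=\bigcup_lG_{E,l}$. Then $G_E<G_{E'}$ whenever $E<E'$, and by
(\ref{pat2})
\[
\sum_{E\in\cE_k}t(E)|Ex_k|_{c(E)}\le
2^{-k}+16\kappa^{-2}\sum_{E\in\cE_k}t(E)|G_Ex_k|_{c(E)+r}.
\]
Lemma \ref{skel}, with $Z_k=\supp x_k$, and Lemma \ref{delay} now give
\[
\|z\|\le(C_0+\kappa^{-1})\max a_k+48\kappa^{-3}|z|_r.
\]
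Finally, $\max a_k\le16\kappa^{-2}|z|_r$.
\end{proof}

\section{Strongly non-subsequentially minimal spaces}

In this section we prove the remaining implication of Theorem \ref{main}.

\begin{thm}\label{neg}
Suppose that $\theta<1$ and $\varphi_n<1$ for all $n\ge1$. If \textup{(A)} or
\textup{(B)} fails, then $X$ is strongly non-subsequentially minimal.
\end{thm}

\begin{lem}\label{reduce}
If $X$ is not strongly non-subsequentially minimal, then there are an infinite
set $L\subseteq\N$ and a constant $C$ such that $\nn{x}\le C\|x\|$ for all
$x\in c_{00}$ supported in $L$. Consequently \textup{(A)} holds.
\end{lem}

\begin{proof}
There is $Y\prec X$ all of whose block subspaces contain a block basis
equivalent to a subsequence of $(e_k)$. By Theorem \ref{lower}, we obtain
$\delta>0$ and a normalized block basis $(z_k)$, equivalent to some
$(e_{n_k})$, with $|z_k|_r\ge\delta$ for $r\le k$. Choose
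$L=\{k_1<k_2<\cdots\}$ with $k_{i+1}\ge2n_{k_i}$. By Corollary
\ref{compare}(c), $(z_{k_i})$ is equivalent to $(e_{k_i})$. Corollary
\ref{compare}(b) gives the first assertion.

Let $m\ge n\ge1$, and let $\xi$ be a repeated average of order $n$ supported in
$L\cap[m,\infty)$. The tree defining $\xi$, with a $U$-move of length $m$ at
its root, shows that $\nn{\xi}\ge\theta^n\varphi_m$. Letting
$\min\supp\xi\to\infty$ in (\ref{ra2}), we get $\varphi_m\le C\varphi_n$.
\end{proof}

For the rest of the section, assume that $\varphi_n<1$ for $n\ge1$ and that (B)
fails. Fix an infinite set $L$ and $0<\eps<1$. We shall construct $x$ supported
in $L$ with $\nn{x}\ge1/2$ and $\|x\|\le13C_0\eps$.

\begin{lem}\label{alt}
There is $\gamma\in(0,1)$, and one of the two conditions
\[
\textup{(I)}\ \ \beta_{n-s}\le\gamma\alpha_n,\qquad\qquad
\textup{(II)}\ \ \max(\beta_n,\alpha_{n+1})\le\gamma\alpha_n,
\]
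such that for all $s\in\N$ and $\eta>0$, some $n>s$ satisfies that condition
and $\alpha_{n-s}\le(1+\eta)\alpha_n$.
\end{lem}

\begin{proof}
Take $(n_i)$ violating (B). After passing to a subsequence,
$\lim\beta_{n_i}/\alpha_{n_i}<1$, and $f(r)=\lim\alpha_{n_i+r}/\alpha_{n_i}$
exists for all $r\ge0$. If $f\equiv1$, use $n=n_i+s$ with $i$ large to obtain
(I). Otherwise let $r$ be the largest integer with $f(r)=1$, and use $n=n_i+r$
to obtain (II).
\end{proof}

Fix $N$ with $3\max(\theta,\gamma)^N<\eps$. Consider the finite rooted trees
whose vertices are labeled by positive integers so that
\begin{itemize}
\item the labels are nondecreasing down each branch;
\item a vertex labeled $b$ has depth at most $b$ and at most $b$ children;
\item the labels on any branch form a union of $4N$ sets in $\cS_1$.
\end{itemize}
Let $\cG$ consist of the empty set and the sets of labels of all such trees.
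The next lemma is an instance of Pt\'ak's principle on convex means.

\begin{lem}\label{ptak}
Every infinite subset of $\N$ carries a finitely supported probability measure
$\lambda$ with $\lambda(H)<\eps$ for all $H\in\cG$.
\end{lem}

\begin{proof}
Code the vertices of a tree by finite sequences of positive integers, appending
$i$ for the $i$-th child. A labeled tree is then a function from the finite
sequences to $\N\cup\{\infty\}$, equal to $\infty$ off the tree. A vertex with
label at most $b$ has a code whose length and entries are at most $b$.

Suppose that a sequence in $\cG$ converges pointwise to an infinite set. Along
a subsequence the coding functions converge. The codes with finite limit form
an infinite, finitely branching tree. By K\"onig's lemma it has an infinite
branch. The labels on this branch tend to infinity, and every finite set of
them is a union of $4N$ sets in $\cS_1$. This is impossible, since such unions
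form a compact family of finite sets.

Thus the closure $\overline\cG$ in $2^\N$ consists of finite sets. The
functions $H\mapsto1_H(b)$ therefore tend weakly to $0$ in $C(\overline\cG)$ as
$b\to\infty$. Apply Mazur's theorem.
\end{proof}

\noindent\textbf{Construction of the test vector}

The vector is a relative of the layered repeated averages of Leung and Tang
\cite{LT2} used in \cite{KLMT}. Here the number of layers varies from branch to
branch, which is what defeats the $M$-moves.

For $b\in\N$ put $\eta(b)=\eps/((b^3+1)(N+1))$. Choose $s=s(b)$ so large that
\begin{equation}\label{many}
\begin{gathered}
\text{if at least $\eta(b)s-1$ moves have total length at most $s+N$,}\\
\text{then the product of their weights is less than $\eps/3$.}
\end{gathered}
\end{equation}
This is possible because all but $\eta(b)(s+N)/2$ of the moves have length at
most $2/\eta(b)$, and the weights of such moves are bounded away from $1$.
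Apply Lemma \ref{alt} with $s(b)+b$ and $2^{-b}$ to obtain $n(b)>s(b)+b$. In
particular,
\begin{equation}\label{plateau}
\alpha_{n(b)-s(b)-b}\le(1+2^{-b})\alpha_{n(b)}.
\end{equation}
Choose $n'(b)\ge n(b)$ with $\varphi_{n'(b)}\ge(1-2^{-b-1})\alpha_{n(b)}$. Also
choose integers $m(v)\ge2^{v+1}(v^3+1)/(\kappa\eps)$ for $v\in\N$.

We build a rooted tree $\cV$ whose vertices are elements of $L$. The word
\emph{vertex} will refer to $\cV$, and \emph{node} to fine trees. Some vertices
are \emph{marked}. The root is marked, and the next marked vertices below a
marked vertex $b$ are those $n(b)$ levels below it. Let $b_1<\dots<b_{h+1}$ be
the marked vertices from the root to $b_{h+1}$. The vertex $b_{h+1}$ is terminal
if $\{b_2,\dots,b_{h+1}\}$ carries a measure $\lambda$ as in Lemma \ref{ptak}.
We then fix such a $\lambda$ for this branch. Every other vertex $v$ has $m(v)$
children.

The vertices are chosen in increasing order and depth first. Thus all
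descendants of a vertex are chosen before its next sibling. We take the
children of $v$ larger than $2m(v)$, and larger than the sum of the $n'(b)$
over the marked $b$ at or above $v$. By Lemma \ref{ptak} there is no infinite
branch. By K\"onig's lemma the construction ends.

On a branch with marked vertices $b_1<b_2<\cdots$, write $n_l=n(b_l)$ and
$s_l=s(b_l)$. Let $V_l$ consist of the last $s_l$ of the $n_l$ vertices of the
branch in $(b_l,b_{l+1}]$. For a vertex $u\in(b_l,b_{l+1}]$ of the branch, of
depth $i$, put
\[
\tau(u)=\theta^i\alpha_{n_1}\cdots\alpha_{n_l}.
\]
This number depends only on $u$. Choose a maximal branch at random, passing
from each vertex to a uniformly chosen child, and define
\[
x=\mathbb E\sum_l\frac{\lambda(b_{l+1})}{s_l}\sum_{u\in V_l}\frac{e_u}{\tau(u)}.
\]

\begin{lem}\label{big}
$\nn{x}\ge1/2$.
\end{lem}

\begin{proof}
For a nonterminal vertex $v$, let $R_v$ be the set of its proper descendants.
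Give $R_v$ the children $\{v'\}$ and, when defined, $R_{v'}$, where $v'$ runs
over the children of $v$. These are at most $2m(v)\le\min R_v$ successive sets.
Along each branch run $U$-moves of lengths $n'(b_1),n'(b_2),\dots$. Since
$n'(b)\ge n(b)$, the $l$-th move starts at a node $R_v$ with $v$ at or below
$b_l$, so the prescription is consistent. The resulting fine tree is short by
the choice of the children. If $u\in(b_l,b_{l+1}]$ on its branch, at most the
first $l$ moves start above $\{u\}$. Hence $t(u)\ge\tau(u)/2$.
\end{proof}

\noindent\textbf{The upper estimate}

Fix a short complete tree $\cT$ with root contained in $\supp x$. Put $t(u)=0$
if $\{u\}$ is not a leaf. For a vertex $v$, consider the root of $\cT$ and the
children of the nodes with minimum at most $v$. A child $v'$ of $v$ is
\emph{exceptional} if one of these nodes has its minimum at $v'$ or at a
descendant of $v'$. There are at most $v^3+1$ exceptional children.

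Fix a maximal branch $u_0<u_1<\cdots$ of $\cV$. Let $\chi$ be the number of its
exceptional vertices, and $\chi_l$ the number of them in $(b_l,b_{l+1}]$. A
node $P$ of $\cT$ is in \emph{stage} $l$ if $b_l<\min P\le b_{l+1}$.

Suppose that $u_i\in V_h$ and $t(u_i)>0$. The \emph{path} of $u_i$ is the
branch of $\cT$ ending at $\{u_i\}$. We have
\begin{equation}\label{visit}
\begin{gathered}
\text{if $j<i$ and $u_{j+1}$ is not exceptional,}\\
\text{then the path has a node with minimum in $(u_j,u_{j+1})$.}
\end{gathered}
\end{equation}
Indeed, take the first node of the path with minimum greater than $u_j$. That
minimum is at most $u_i$, and is neither $u_{j+1}$ nor a descendant of
$u_{j+1}$. In particular, (\ref{visit}) gives $d(u_i)\ge i-\chi$.

Let $r_l$ be the counter of the first node of the path with minimum greater
than $b_l$. By shortness, $r_l\le b_l$. Let $\ell_l$ be the total length, and
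$W_l$ the product of the weights, of the moves started in stage $l$ on the
path. Each step down the path lowers the counter by $1$ and adds the length of
any move started. So (\ref{visit}) gives
\begin{equation}\label{length}
\ell_l\ge n_l-\chi_l-r_l+r_{l+1}\quad(l<h),\qquad
\ell_h\ge n_h-s_h-\chi_h-r_h.
\end{equation}
By (\ref{plateau}),
$W_l\le\alpha_{\ell_l}\le(1+2^{-b_l})\varphi_1^{-\chi_l}\alpha_{n_l}$ for
$l\le h$. Since $\theta\varphi_1\ge\kappa$ and $\prod_b(1+2^{-b})<3$,
\begin{equation}\label{ratio}
\frac{t(u_i)}{\tau(u_i)}=\theta^{d(u_i)-i}\prod_{l=1}^h\frac{W_l}{\alpha_{n_l}}
\le3\kappa^{-\chi}.
\end{equation}

Now suppose that $\chi=0$. Call $u_i\in V_h$ \emph{large} if
$t(u_i)\ge\eps\tau(u_i)$. Call a stage $l<h$ \emph{costly} for $u_i$ if
$W_l\le\gamma\alpha_{n_l}$. By the product formula in (\ref{ratio}), a large
$u_i$ has fewer than $N$ costly stages and satisfies $d(u_i)<i+N$.

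The \emph{trunk} of $u_i$ consists of the nodes on its path with minimum at
most $u_{i-1}$. We shall use the following fact twice:
\begin{equation}\label{together}
\begin{gathered}
\text{if $P$ is a $U$-node, then all $u_i\in P$ with $u_{i-1}\ge\min P$}\\
\text{lie in the same child of $P$.}
\end{gathered}
\end{equation}
To see this, let $j$ be least with $u_j\ge\min P$. The vertices in question lie
in the interval from $u_{j+1}$ to the last vertex at or below it. No child of
$P$ begins in that interval, and the children are successive.

Label the nodes in stage $l$ by $b_{l+1}$. Let $H$ be the set of labels of the
$M$-nodes on the trunks of large vertices.

\begin{lem}\label{HG}
If $\chi=0$, then $H\in\cG$.
\end{lem}

\begin{proof}
In the union of these trunks, a $U$-node has at most one child, by
(\ref{together}). So the $M$-nodes of the union, if there are any, form a
rooted tree under ancestry, in which $P$ has at most $\min P$ children and
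depth at most $\min P$. It remains to check that the labels of the $M$-nodes on
the path of a single large vertex $u_i\in V_h$ form a union of $4N$ sets in
$\cS_1$.

First consider the stages in which an $M$-move starts. At most $N$ of them are
costly or equal to $h$. In case (I) there are no others. Indeed, if an
$M$-move starts in stage $l<h$, then
$W_l\le\beta_{\ell_l}\le\beta_{n_l-s_l-b_l}\le\gamma\alpha_{n_l}$.

In case (II), a stage $l<h$ that is not costly has $\ell_l\le n_l$, with strict
inequality if an $M$-move starts in it. By (\ref{length}), $r_{l+1}\le r_l$,
with strict inequality in the same event. These stages form at most $N$
intervals of integers. If $M$-moves start in the stages $l_1<\dots<l_p$ of one
interval, then $p\le r_{l_1}\le b_{l_1}$. So the labels of these stages form a
set in $\cS_1$.

In both cases, the labels of the stages in which $M$-moves start form a union
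of $2N$ sets in $\cS_1$. A move started in stage $l$ has length at most
$b_{l+1}<n_{l+1}$. By (\ref{visit}), it runs only in stages $l$ and $l+1$.
Hence $2N$ further sets suffice.
\end{proof}

\begin{lem}\label{few}
If $\chi=0$ and $b_{h+1}\notin H$, then $V_h$ contains at most $\eps s_h$ large
vertices.
\end{lem}

\begin{proof}
Suppose not. By (\ref{visit}), the trunk of a large vertex in $V_h$ has at
least $n_h-s_h\ge1$ nodes in stage $h$. All its nodes in that stage are
$U$-nodes. There are at most $b_h^3+1$ possibilities for the first of them. So
there is a set $\Gamma\subseteq V_h$ of at least $\eps s_h/(b_h^3+1)$ large
vertices for which the first is the same. Let $u=\max\Gamma$. By
(\ref{together}), the path of $u$ contains the trunk of every $u_i\in\Gamma$.

By (\ref{visit}), the last node on the trunk of $u_i$ has depth at least $i-2$.
Let $d_i$ be the depth at which the move running there ends. As $\cT$ is
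complete,
\[
i-1\le d_i\le d(u_i)<i+N,
\]
and the path of $u$ has counter $0$ at depth $d_i$. The numbers $d_i$ take at
least $|\Gamma|/(N+1)\ge\eta(b_h)s_h$ values, in an interval of length at most
$s_h+N$. By (\ref{many}), the weights of the moves on the path of $u$ between
the least and the greatest $d_i$ have product less than $\eps/3$.

These moves start in stage $h$. The earlier moves started in that stage have
total length at least $n_h-s_h-b_h$. Thus, for the path of $u$,
\[
W_h<\frac\eps3\,\alpha_{n_h-s_h-b_h}\le\frac\eps3(1+2^{-b_h})\alpha_{n_h}.
\]
The product formula in (\ref{ratio}) gives $t(u)<\eps\tau(u)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
If (A) fails, apply Lemma \ref{reduce}. If (B) fails, consider the vector $x$
constructed above. We have
\[
\cT x=\mathbb E\sum_l\frac{\lambda(b_{l+1})}{s_l}
\sum_{u\in V_l}\frac{t(u)}{\tau(u)}.
\]
On a branch with $\chi=0$, the quantity under the expectation is at most
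$\eps+3\lambda(H)+3\eps\le7\eps$, by (\ref{ratio}) and Lemmas \ref{HG} and
\ref{few}. On any other branch it is at most
$3\kappa^{-\chi}\le3((2/\kappa)^\chi-1)$.

Given that the branch has reached $v$, the probability that the next vertex is
exceptional is at most $\kappa\eps2^{-v-1}$. A vertex of depth $j$ is at least
$j+1$. Therefore
\[
\mathbb E(2/\kappa)^\chi\le\prod_{j\ge1}(1+\eps2^{-j})\le1+2\eps.
\]
It follows that $\cT x\le13\eps$. This applies in particular to trees with one
node, so $\|x\|\le13C_0\eps$ by (\ref{trim}). As $L$ and $\eps$ were arbitrary,
Lemmas \ref{big} and \ref{reduce} show that $X$ is strongly non-subsequentially
minimal. This also completes the proof of Theorem \ref{main}.
\end{proof}

\section{Quasi-minimal subspaces}

A Banach space is \emph{quasi-minimal} if any two of its infinite dimensional
subspaces have isomorphic infinite dimensional subspaces. Gowers \cite{Go}
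proved that every infinite dimensional Banach space has a subspace which either
is quasi-minimal or has a basis for which no two disjointly supported block
subspaces are isomorphic. Together with Lemma \ref{skel}, this answers the
question at the end of \cite{KLMT}. Here $\theta=1$ is allowed.

\begin{thm}
Every infinite dimensional closed subspace of
$X=T[(\cS_n,\sigma_n,\theta_n)_{n=1}^\infty]$ contains a quasi-minimal
subspace. If \textup{(A)} holds, then $X$ itself is quasi-minimal.
\end{thm}

\begin{proof}
For $\theta=1$, the space $X$ is quasi-minimal \cite{KLMT,MP}. Let $\theta<1$.
Every basic sequence in $X$ has a block basis equivalent to a normalized block
basis of $(e_k)$. By Gowers' theorem, it suffices to find in any normalized
block basis of $(e_k)$ a subsequence $x_1<x_1'<x_2<x_2'<\cdots$ with $(x_k)$
equivalent to $(x_k')$.

For a pattern $\pi$ and a binary relation $\lhd$ on its indices, define
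$\Phi_{\pi,\lhd}$ as $\Phi_\pi$, with the added requirement that $E_i<E_j$
whenever $i\lhd j$. By compactness, we may assume that these functions converge
along the given block basis, uniformly on patterns of each size. Put
$q_k'=\max\supp x_k'$. Choose the pairs inductively so that, for $k\ge2$,
$\min\supp x_k\ge2q_{k-1}'$ and
\[
|\Phi_{\pi,\lhd}(x_k)-\Phi_{\pi,\lhd}(x_k')|\le2^{-k}
\]
for all patterns of size $(q_{k-1}')^3$ and all $\lhd$.

Apply Lemma \ref{skel} to $\sum a_kx_k$ with $Z_k=\supp x_k'$. Let the sets
$G_E$ attain $\Phi_{\pi,\lhd}(x_k')$, where $\pi=(t(E),c(E))_{E\in\cE_k}$ and
$\lhd$ is the relation $<$. With Lemma \ref{delay}, this gives
\[
\Big\|\sum a_kx_k\Big\|\le(C_0+4\kappa^{-1})\Big\|\sum a_kx_k'\Big\|.
\]
The same argument applies with the two sequences interchanged.

Finally, assume (A) and let $Y,Y'\prec X$. Pass to the subspaces of $Y$ and
$Y'$ given by Theorem \ref{lower}. By Lemma \ref{flat} we can choose in them,
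inductively, normalized vectors $x_k$ and $x_k'$ satisfying the hypotheses of
both (a) and (b) of Corollary \ref{compare}, with
$n_k=2\max(q_{k-1},q_{k-1}')$. Both sequences are then equivalent to
$(e_{n_k})$ in the norm $\nn{\cdot}$, and hence to each other.
\end{proof}

\end{document}
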